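# Generators of smooth and holomorphic semigroups in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that smoothness in space forces a continuous dynamical system on a Banach manifold to have a densely defined generator. Every continuous flow of $C^1$ maps is locally conjugate to a semilinear evolution equation. Every semiflow that is locally uniformly $C^{1,1}$ has a densely defined generator with local resolvents. We deduce a Hille–Yosida theorem for all strongly continuous semigroups of holomorphic self-maps of a bounded convex domain. We also prove that every continuous action of a Lie group by smooth maps has a dense set of smooth orbits. The Banach spaces are arbitrary. The proofs adapt the time-averaging argument of Cuchiero and Teichmann for affine processes.

## 1. Introduction

Let $(F_t)$ be a continuous group or semigroup of smooth maps of a Banach space. Is its generator
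$$Au=\lim_{t\downarrow0}\frac{F_tu-u}{t}$$
densely defined? For linear maps this is the first step of Hille–Yosida theory. In finite dimensions it is part of Hilbert's fifth problem for transformation groups. We treat the case that is both nonlinear and infinite-dimensional.

### Previous results

- **Finite dimensions.** All orbits are differentiable, by Bochner and Montgomery [3]. See Filipović and Teichmann [9] for semiflows. Hart [11] showed that a $C^k$ flow is $C^k$-conjugate to the flow of a $C^k$ vector field.
- **Linear and affine actions.** Smooth vectors of a representation are dense (Gårding [10]). Marquis and Neeb [17] showed that continuous one-parameter subgroups of half-Lie groups $N\rtimes G$, with $N$ abelian, are conjugate to smooth ones.
- **Contraction semigroups.** Kōmura [16] proved density in Hilbert space. Baillon [1] and Reich [18] extended this under geometric assumptions on the norm. It fails in general Banach spaces [6].
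- **Smooth maps.** Chernoff and Marsden [5] began the infinite-dimensional Bochner–Montgomery theory and proved joint continuity of the spatial derivatives. Later work, for example [23], takes a dense domain as a hypothesis.
- **Holomorphic maps.** Extending Berkson and Porta [2], Reich and Shoikhet [19, 20] developed generators, resolvents and the exponential formula for *locally uniformly continuous* semigroups. In the linear case these are the semigroups with bounded generator. For strongly continuous semigroups, Vesentini [24] and Stachó [21, 22] treated isometries of the Hilbert ball and of certain Cartan factors, and [22] reports steps toward a general Hille–Yosida theory.

To my knowledge, it was not known for general smooth flows or holomorphic semigroups whether even one differentiable orbit exists.

### Setting

Let $M$ be a Hausdorff $C^\infty$ manifold without boundary, modelled on a Banach space $X$. Derivatives are Fréchet derivatives, and $D$ acts on the space variable. We write $\mathbb B_\rho=\{x\in X:|x|<\rho\}$.

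A *semiflow* is a continuous map $(t,x)\mapsto F_tx\in M$ on an open subset $\Omega=\{0\le t<t_+(x)\}$ of $[0,\infty)\times M$, where $0<t_+\le\infty$, such that
$$F_0=\mathrm{id},\qquad t_+(F_tx)=t_+(x)-t,\qquad F_sF_t=F_{s+t}.$$
A *flow* is defined in the same way on $\{t_-(x)<t<t_+(x)\}$, where $t_-<0$. The *generator* $Au\in T_uM$ is the right derivative of $t\mapsto F_tu$ at $0$, and $\operatorname{dom}A$ is the set where it exists.

A *$C^{1,1}$ semiflow* is a semiflow of $C^1$ maps such that near each point of $\Omega$, in charts and for some $C$,
$$\|DF_t(x)\|\le C,\qquad \|DF_t(x)-DF_t(y)\|\le C|x-y|. \tag{1}$$
A *smooth semiflow* is a semiflow of $C^\infty$ maps for which each $D^jF_t(x)$ is locally bounded on $\Omega$, in charts. By Cauchy's estimates, every semiflow of holomorphic maps is smooth in this sense.

### New results

**Theorem 1 (flows are semilinear).** Let $F$ be a flow of $C^k$ maps, $1\le k\le\infty$, and let $p\in M$. There are a $C^k$ diffeomorphism $H$ from a neighbourhood $O$ of $p$ onto an open set $V\subset X$, a linear $C_0$-group $e^{tB}$ on $X$, and a $C^k$ map $Q:V\to X$ such that $y(t)=H(F_tx)$ satisfies
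$$y(t)=e^{tB}y(0)+\int_0^te^{(t-s)B}Q(y(s))\,ds \tag{2}$$
as long as the orbit stays in $O$. Moreover, $O\cap\operatorname{dom}A=H^{-1}(\operatorname{dom}B)$. The generator is densely defined, and the points with $C^k$ orbits are dense in $M$.

**Theorem 2 (semiflows).** The generator of a $C^{1,1}$ semiflow is densely defined, has closed graph, and determines the semiflow. For a smooth semiflow, the points with $C^\infty$ orbits are dense.

**Theorem 3 (holomorphic Hille–Yosida theorem).** Let $\mathcal D$ be a bounded convex domain in a complex Banach space $X$. For a map $A:\operatorname{dom}A\subset\mathcal D\to X$, the following are equivalent.

1. $A$ is the generator of a semigroup $(F_t)_{t\ge0}$ of holomorphic self-maps of $\mathcal D$ with $F_0=\mathrm{id}$ and continuous orbits.
2. $\operatorname{dom}A$ is dense in $\mathcal D$. For all $r>0$ and $x\in\mathcal D$, the equation $u-rAu=x$ has exactly one solution $u=J_rx\in\operatorname{dom}A$, and $J_r$ is holomorphic.

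In this case $F_tx=\lim_{n\to\infty}J_{t/n}^{\,n}x$ for all $t>0$ and $x\in\mathcal D$.

**Theorem 4 (nonlinear Gårding theorem).** Let a finite-dimensional Lie group $G$ act continuously on $M$ by $C^{k+1}$ maps, $1\le k\le\infty$. Then the points $u$ for which $g\mapsto gu$ is $C^k$ are dense in $M$.

Theorems 1, 3 and 4 assume no uniform bounds. I do not know whether the $C^{1,1}$ hypothesis of Theorem 2 can be lowered to $C^1$.

In Theorem 1, "$C^1$" cannot be replaced by "Lipschitz". Define $\gamma(s)\in L^1(\mathbb R)$ as $1_{[0,s]}$ for $s\ge0$ and $-1_{[s,0]}$ for $s<0$. Then
$$F_t(s,f)=(s+t,\ f+\gamma(s+t)-\gamma(s))$$
is a flow of $3$-Lipschitz maps of $\mathbb R\times L^1(\mathbb R)$. Its generator has empty domain, because $\gamma$ has no right derivative at any point.

### Method

Cuchiero and Teichmann [7, Section 5] obtain time regularity of affine processes in two steps. Time averages of a semigroup automatically lie in the domain of the generator. Smoothness in space and the inverse function theorem then recover the state from these averages, so the state inherits their regularity. The device has finite-dimensional precedents in [3, 11].

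In infinite dimensions the second step fails for the plain average $\tau^{-1}\int_0^\tau F_t\,dt$. For a linear semigroup its range lies in $\operatorname{dom}A$, so it is not invertible unless $A$ is bounded. We repair this in three ways.

- For flows, we construct a linear group close to $DF_t(p)$ and average in its moving frame.
- For semiflows, we average the first-order Taylor polynomials of $F_t$. The fixed point of this average turns out to be the resolvent.
- For Lie groups, we average a contracting vector field and take its zero.

## 2. Preliminaries

**Lemma 5.** Let $\mu$ be a finite measure on a compact metric space $S$, and let $O$ be open in a Banach space. Let $f:S\times O\to X$ be continuous and $C^k$ in the second variable, with each derivative locally bounded on $S\times O$. Then $\int f(s,\cdot)\,d\mu(s)$ is $C^k$ and may be differentiated under the integral.

*Proof.* By compactness, the bounds are uniform in $s$ near each $y\in O$. The functions $s\mapsto D^jf(s,y)(w_1,\dots,w_j)$ are iterated limits of difference quotients, hence strongly measurable. Their integrals define bounded multilinear maps. Differentiability and continuity of these maps in operator norm can be tested along sequences $y_n\to y$ and sequences of unit vectors. Along such sequences they follow from dominated convergence. ∎

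The next lemma is a Baire category argument of the kind used in [3, 5].

**Lemma 6.** Let $(F_g)$ be a flow, or a continuous action of a finite-dimensional Lie group, by $C^k$ maps, $1\le k<\infty$. Let $e$ be the identity element. In charts:

(a) the derivatives $D^jF_g(x)$, $1\le j\le k$, are locally bounded in $(g,x)$;

(b) for each $p$, $\|DF_g(x)-DF_g(y)\|\to0$ as $(g,x,y)\to(e,p,p)$.

*Proof.* Take a chart with $p=0$. Choose a ball $\mathbb B_R$ and a symmetric open neighbourhood $W$ of $e$ such that, for $g\in W$, the map $F_g$ sends $\mathbb B_R$ into the chart and $F_g0\in\mathbb B_R$.

(a) For $n>1/R$, let $E_n$ be the set of $g\in W$ with $\|D^jF_g\|\le n$ on $\mathbb B_{1/n}$ for $1\le j\le k$. These bounds are equivalent to the finite-difference bounds
$$|\Delta_{w_1}\cdots\Delta_{w_j}F_g(x)|\le n|w_1|\cdots|w_j|$$
within that ball. Hence $E_n$ is closed in $W$. The sets $E_n$ cover $W$, so one of them has an interior point $g_0$. The identity $F_h=F_{g_0^{-1}}\circ F_{g_0h}$ gives bounds for $(h,x)$ near $(e,p)$. Then $F_{gh}=F_g\circ F_h$ gives bounds near any $(g,p)$.

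(b) Shrink $R$ and $W$ so that $\|DF_g\|\le C$ on $\mathbb B_R$ for $g\in W$. Given $\varepsilon>0$, now let $E_n$ be the set of $g\in W$ with $\|DF_g(x)-DF_g(y)\|\le\varepsilon$ for all $x,y\in\mathbb B_{1/n}$. This is equivalent to $|\Delta_wF_g(x)-\Delta_wF_g(y)|\le\varepsilon|w|$ within the ball. So the $E_n$ are again closed and cover $W$, and one has an interior point $g_0$. In
$$DF_h(x)=DF_{g_0^{-1}}(F_{g_0h}x)\,DF_{g_0h}(x),$$
the first factor converges in norm, as $(h,x)\to(e,0)$, to an operator of norm at most $C$. Thus the upper limit in (b) is at most $C\varepsilon$. ∎

**Lemma 7.** Let $F$ be a flow of $C^1$ maps or a $C^{1,1}$ semiflow.

(a) The tangent map $(t,\xi)\mapsto TF_t\xi$ is continuous.

(b) If $u\in\operatorname{dom}A$, then its orbit is $C^1$, lies in $\operatorname{dom}A$, and satisfies $AF_tu=TF_tAu$.

(c) In a chart, if $Au=v$, then
$$F_tu-u=\int_0^tDF_s(u)v\,ds \tag{3}$$
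as long as the orbit stays in the chart. Conversely, (3) for small $t\ge0$ implies $u\in\operatorname{dom}A$ and $Au=v$. The graph of $A$ is closed in $TM$.

(d) Two $C^{1,1}$ semiflows with the same densely defined generator agree wherever both are defined.

*Proof.* (a) Under (1), the continuous quotients $(F_t(x+\lambda w)-F_tx)/\lambda$ converge locally uniformly to $DF_t(x)w$. For a flow, Lemma 6(b) makes the approximation error arbitrarily small when $(t,x,\lambda)$ is near $(0,p,0)$. This gives continuity at $t=0$, and $TF_{t+h}=TF_t\circ TF_h$ gives it elsewhere.

(b) Differentiate $F_hF_tu=F_tF_hu$ at $h=0+$. By (a), the orbit has a continuous right derivative, so it is $C^1$.

(c) Both implications follow from (a) and (b). Formula (3) passes to limits in $(u,v)$, so the graph is closed.

(d) Call the semiflows $F$ and $\tilde F$. Take $u\in\operatorname{dom}A$ near $p$, let $t$ be small, and put $c(s)=F_{t-s}\tilde F_su$. With $y=\tilde F_su\in\operatorname{dom}A$,
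$$|c(s+h)-c(s)|\le C|\tilde F_hy-F_hy|=o(h)\qquad(h\downarrow0).$$
So $c$ is constant. By density, $F_tp=\tilde F_tp$ for small $t$. Since $p$ is arbitrary, the semigroup law and continuity extend this to all common times. ∎

## 3. Flows

We first show that an approximate one-parameter group is close to an exact one. This is a local, nonunitary relative of Kazhdan's theorem on $\varepsilon$-representations [14].

**Lemma 8.** Given $C\ge1$ and $\eta>0$, there are $N\ge1$ and $\varepsilon>0$ with the following property. Let $(L_t)_{0\le t\le2N}$ be a strongly continuous family of invertible operators on $X$, with $L_0=I$ and $\|L_t^{\pm1}\|\le C$, such that
$$\|L_{s+t}-L_sL_t\|\le\varepsilon\qquad(0\le s,t\le N).$$
Then there is a $C_0$-group $(S_t)$ with $\|S_t-L_t\|\le\eta$ for $0\le t\le1$.

*Proof.* Take $N\ge4\log C$. For $n\in\mathbb Z$ and $0\le r<N$, put
$$P(nN+r)=L_rL_N^n,\qquad U(t,s)=P(t)P(s)^{-1}.$$
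Both $P$ and $P^{-1}$ are strongly continuous, and
$$\|U(t,s)\|\le C^{3+|t-s|/N}\le C^3e^{|t-s|/4}.$$
If $t=nN+r$ and $0\le s\le N$, then $U(t+s,t)L_r$ equals $L_{r+s}$ or $L_{r+s-N}L_N$. In either case it is within $2\varepsilon$ of $L_sL_r$. Hence
$$\|U(t+s,t)-L_s\|\le2C\varepsilon\qquad(t\in\mathbb R,\ 0\le s\le N).$$

Let $\mathcal E$ be the Banach space of continuous $f:\mathbb R\to X$ with $\|f\|=\sup_te^{-|t|/2}|f(t)|<\infty$. Define bounded operators on $\mathcal E$ by
$$Kf(t)=\int_0^Ne^{-s}L_sf(t-s)\,ds,\qquad K_0f(t)=\int_0^\infty e^{-s}U(t,t-s)f(t-s)\,ds.$$
The two estimates on $U$ give
$$\|K-K_0\|\le4C\varepsilon+4C^3e^{-N/4}. \tag{4}$$

We claim that $\Lambda_0f=(f-K_0f,\,f(0))$ is an isomorphism from $\mathcal E$ to $\mathcal E\times X$, with inverse
$$\Lambda_0^{-1}(q,x)(t)=q(t)+P(t)(x-q(0))+\int_0^tU(t,s)q(s)\,ds. \tag{5}$$
The right side has norm at most $7C^3\max(\|q\|,|x|)$. Since
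$$P(t)^{-1}K_0f(t)=\int_{-\infty}^te^{s-t}P(s)^{-1}f(s)\,ds,$$
we have $(P^{-1}K_0f)'=P^{-1}(f-K_0f)$. Integrating shows that any solution of $\Lambda_0f=(q,x)$ is given by (5).

Conversely, define $f$ by (5). Then $f(0)=x$, and $z=P^{-1}(f-q-K_0f)$ satisfies $z'=-z$ and $|z(t)|=O(e^{3|t|/4})$. Letting $t\to-\infty$ shows that $z=0$. This proves the claim.

Choose $N$ large and $\varepsilon$ small, depending only on $C$ and $\eta$. By (4), the map $\Lambda f=(f-Kf,\,f(0))$ is then an isomorphism with $\|\Lambda^{-1}-\Lambda_0^{-1}\|\le\eta/2$. So for each $x\in X$ there is exactly one $f_x\in\mathcal E$ with $Kf_x=f_x$ and $f_x(0)=x$.

Put $S_tx=f_x(t)$. These operators are bounded and strongly continuous. Since $K$ commutes with translations, uniqueness gives $f_x(\cdot+s)=f_{S_sx}$, which is the group law. Finally, $\Lambda_0^{-1}(0,x)=P(\cdot)x$. Therefore $\|S_t-L_t\|\le e^{1/2}\eta/2\le\eta$ on $[0,1]$. ∎

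**Proof of Theorem 1.** Take a chart with $p=0$. By Lemma 6(a), there is $C\ge1$ with $\|DF_t(x)\|\le C$ near $(0,0)$. Take $N,\varepsilon$ from Lemma 8 with $\eta=1/(4C)$.

For small $\tau>0$, put $L_t=DF_{\tau t}(0)$ for $0\le t\le2N$. This family is strongly continuous by Lemma 7(a), and
$$L_t^{-1}=DF_{-\tau t}(F_{\tau t}0),\qquad L_{s+t}-L_sL_t=\big(DF_{\tau s}(F_{\tau t}0)-DF_{\tau s}(0)\big)L_t.$$
By Lemma 6(b), the hypotheses of Lemma 8 hold once $\tau$ is small enough. Rescaling time, we obtain a $C_0$-group with $\|e^{tB}-DF_t(0)\|\le1/(4C)$ on $[0,\tau]$. A Neumann series gives
$$\|e^{-tB}DF_t(0)-I\|\le\tfrac13\qquad(0\le t\le\tau).$$

For $x$ near $0$, define
$$H(x)=\frac1\tau\int_0^\tau e^{-tB}F_tx\,dt.$$
By Lemmas 5 and 6, $H$ is $C^k$ and $\|DH(0)-I\|\le1/3$. So $H$ is a $C^k$ diffeomorphism from a neighbourhood $O$ of $0$ onto an open set $V$. The group law gives
$$
\begin{aligned}
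H(F_tx)&=\frac{e^{tB}}\tau\int_t^{t+\tau}e^{-sB}F_sx\,ds\\
&=e^{tB}H(x)+\frac1\tau\int_0^te^{(t-s)B}\big(e^{-\tau B}F_\tau(F_sx)-F_sx\big)\,ds.
\end{aligned}
$$
This is (2), with $Q=\tau^{-1}(e^{-\tau B}F_\tau-\mathrm{id})\circ H^{-1}$.

The integral in (2) has derivative $Q(y(0))$ at $t=0$. Hence $x\in\operatorname{dom}A$ if and only if $H(x)\in\operatorname{dom}B$. Since $\operatorname{dom}B$ is dense, so is $\operatorname{dom}A$.

For finite $k$, we prove density of $C^k$ orbits by induction, starting from the trivial case $k=0$. Let $\tilde F$ be the conjugated flow on $V$, defined up to the exit times. Its generator is $B+Q$. By Lemma 7, it preserves $V_1=V\cap\operatorname{dom}B$, and
$$B\tilde F_ty=D\tilde F_t(y)\big(By+Q(y)\big)-Q(\tilde F_ty).$$
So $\tilde F$ is a flow of $C^{k-1}$ maps on $V_1$, which is an open subset of the Banach space $\operatorname{dom}B$ with its graph norm. By induction, a dense set of points of $V_1$ have orbits that are $C^{k-1}$ in that norm. For these orbits $y'=By+Q(y)$ is $C^{k-1}$ in $X$, so $y$ is $C^k$.

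An orbit of a flow that is $C^k$ on one open interval is $C^k$ everywhere, since $F_{t+s}u=F_t(F_su)$. This completes the induction. The case $k=\infty$ follows from Lemma 6(a) and Theorem 2, whose proof does not use this section. ∎

## 4. Semiflows

**Proposition 9 (local resolvent).** Let $F$ be a $C^{1,1}$ semiflow, and take a chart centred at a point $p=0$. There is $c>0$ such that the following holds for all sufficiently small $\rho>0$ and all $0<r<r_0(\rho)$. For each $x\in\mathbb B_{c\rho}$, the equation
$$u-rAu=x$$
has exactly one solution $u=J_rx$ in $\mathbb B_\rho\cap\operatorname{dom}A$. If $F$ is smooth, then $J_r$ is $C^\infty$.

*Proof.* Choose $R,\tau>0$ and $C\ge1$ such that, for $0\le t\le\tau$, the map $F_t$ sends $\mathbb B_R$ into the chart and satisfies (1) there. Fix $N\ge1$ with $Ce^{-N}\le1/4$, and put $c=1/(8C)$. Put $\beta=6NC^2\rho$, and take $\rho$ so small that
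$$3NC\rho<R,\qquad 3C\rho\le\tfrac14,\qquad(N+2)\beta\le\tfrac12.$$
Take $r$ so small that $2Nr\le\tau$ and $|F_t0|\le\rho/8$ for $t\le2Nr$. Write $f_s=F_{rs}$. This semiflow has generator $rA$.

*Step 1: a contraction.* For $|u|\le\rho$ and $|x|<c\rho$, put
$$\Gamma(u,x)=\int_0^Ne^{-s}\big[f_s(u)+Df_s(u)(x-u)\big]ds+e^{-N}f_N(u).$$
The values of the bracket at $u$ and $u'$ differ by
$$\big[f_s(u)-f_s(u')-Df_s(u')(u-u')\big]+\big(Df_s(u)-Df_s(u')\big)(x-u),$$
which has norm at most $3C\rho|u-u'|$. So $\Gamma(\cdot,x)$ is $\frac12$-Lipschitz. Also $|\Gamma(0,x)|\le\rho/4$.

Hence $\Gamma(\cdot,x)$ has exactly one fixed point in $\overline{\mathbb B}_\rho$, and this point has norm at most $\rho/2$. If $F$ is smooth, the fixed point depends smoothly on $x$, by Lemma 5 and the implicit function theorem. It remains to identify fixed points with solutions.

*Step 2: solutions are fixed points.* Put $v=u-x$. For $0\le t\le2N$, define
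$$a(t)=u+\int_0^tDf_s(u)v\,ds,\qquad w(t)=f_t(u)-a(t).$$
Let $\mu$ be the probability measure $e^{-s}1_{[0,N]}\,ds+e^{-N}\delta_N$. Since $\mu([s,N])=e^{-s}$, Fubini's theorem gives
$$\int w\,d\mu=\Gamma(u,x)-u.$$
If $rAu=v$, then $w=0$ by (3), so $u$ is a fixed point.

*Step 3: fixed points are solutions.* Suppose that $\int w\,d\mu=0$, and let $m=\max_{[0,N]}|w|$. By Lemma 7(c), it suffices to show $m=0$.

For $0\le s\le N$, the points $f_s(u)$ and $a(s)$ have norm at most $3NC\rho$. So they lie in $\mathbb B_R$, within $4NC\rho$ of $u$. Also $|a'|\le2C\rho$. For $s,h\in[0,N]$, the chain rule gives
$$w(s+h)-w(h)=f_h(f_su)-f_h(u)-\int_0^sDf_h(f_\sigma u)a'(\sigma)\,d\sigma.$$
Using $f_h(a(s))-f_h(u)=\int_0^sDf_h(a(\sigma))a'(\sigma)\,d\sigma$, we rewrite the right side as
$$f_h(f_su)-f_h(a(s))+\int_0^s\big[Df_h(a(\sigma))-Df_h(f_\sigma u)\big]a'(\sigma)\,d\sigma.$$
By (1), the first difference is within $4NC^2\rho m$ of $Df_h(u)w(s)$, and the integral has norm at most $2NC^2\rho m$. Thus
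$$|w(s+h)-w(h)-Df_h(u)w(s)|\le\beta m\qquad(0\le s,h\le N). \tag{6}$$

Put
$$z(h)=\int_0^Ne^{-s}w(s+h)\,ds=e^h\int_h^{N+h}e^{-s}w(s)\,ds.$$
This function is $C^1$ on $[0,N]$, and
$$z'(h)=z(h)+e^{-N}w(N+h)-w(h)=\int\big(w(s+h)-w(h)\big)\,d\mu(s).$$
Integrating (6) against $\mu$ therefore gives $|z'|\le\beta m$. Since $z(0)+e^{-N}w(N)=\int w\,d\mu=0$, we can write
$$w(h)=z(h)-z(0)-z'(h)+e^{-N}\big(w(N+h)-w(N)\big).$$
By (6), $|w(N+h)-w(N)|\le(C+\beta)m$. Consequently
$$m\le\big((N+2)\beta+\tfrac14\big)m\le\tfrac34m,$$
and $m=0$. ∎

**Proof of Theorem 2.** In Proposition 9 the point $p$ is arbitrary and $\rho$ is arbitrarily small. So $\operatorname{dom}A$ is dense. Closedness and uniqueness follow from Lemma 7.

Now let $F$ be smooth. Identify $M_1=\operatorname{dom}A$ with the graph of $A$, and give it the topology induced by $TM$. We make $M_1$ a manifold modelled on $X$.

For $p\in M_1$, apply Proposition 9 with $r$ so small that $r|Ap|<c\rho$. The map $\kappa(u,v)=u-rv$ restricts to a homeomorphism
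$$\{(u,Au):|u|<\rho,\ |u-rAu|<c\rho\}\longrightarrow\mathbb B_{c\rho}.$$
Its domain is an open neighbourhood of $p$ in $M_1$. Its inverse $x\mapsto(J_rx,(J_rx-x)/r)$ is smooth as a map into $TM$. Each $\kappa$ is smooth on an open subset of $TM$, so these charts are smoothly compatible, and $A:M_1\to TM$ is smooth.

In these charts, $F_t|_{M_1}$ is $\kappa'\circ TF_t\circ\kappa^{-1}$. By Lemma 7 and the chain rule, $F$ is a smooth semiflow on $M_1$. Repeating the construction gives manifolds
$$M=M_0\supset M_1\supset M_2\supset\cdots$$
with continuous dense inclusions.

Points of $M_j$ have $C^j$ orbits in $M$. Indeed, by induction applied to the semiflow on $M_1$, such an orbit is $C^{j-1}$ in $M_1$. Its velocity $AF_tu$ is therefore $C^{j-1}$ in $TM$.

It remains to show that $\bigcap_jM_j$ is dense, which is the usual Mittag-Leffler argument. Inside a given nonempty open set of $M$, choose inductively nonempty sets $O_0\supset O_1\supset\cdots$ such that:

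- $O_j$ is an open subset of a chart of $M_j$, and so has a complete compatible metric $d_j$;
- $O_{j+1}$ has $d_i$-diameter at most $2^{-j}$ for all $i\le j$.

Any sequence $u_j\in O_j$ converges in every $(O_i,d_i)$. The limits agree because $M$ is Hausdorff. The common limit lies in $O_0\cap\bigcap_jM_j$. ∎

## 5. Holomorphic semigroups

Put $\delta(x)=\operatorname{dist}(x,X\setminus\mathcal D)$. The sets $\mathcal D_\varepsilon=\{\delta\ge\varepsilon\}$ are closed and convex. We use five standard facts.

**(H1) Cauchy estimates.** A uniformly bounded family of holomorphic maps on $\mathcal D$ has uniformly bounded derivatives of each order on each $\mathcal D_\varepsilon$.

**(H2) Vitali's theorem** ([12], applied on complex lines). Suppose a uniformly bounded sequence of holomorphic maps $\mathcal D\to X$ converges pointwise on a nonempty open set. Then it converges pointwise on $\mathcal D$ to a holomorphic map, and its directional derivatives converge to those of the limit.

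**(H3)** A holomorphic map $\mathcal D\to\overline{\mathcal D}$ with one value in $\mathcal D$ has all its values in $\mathcal D$. This is the maximum principle applied to a supporting functional.

**(H4)** Let $\Phi:\mathcal D\to\mathcal D$ be holomorphic and let $0<\theta<1$. For $x\in\mathcal D$, the equation $y=\theta x+(1-\theta)\Phi(y)$ has exactly one solution in $\mathcal D$, and it is holomorphic in $x$. Indeed, the right side takes values in $\mathcal D_{\theta\delta(x)}$. The Earle–Hamilton theorem [8] says that the iterates of such a map converge to its unique fixed point. Holomorphy follows from (H2).

**(H5)** Holomorphic self-maps do not increase the Carathéodory distance $c_{\mathcal D}$. We have $c_{\mathcal D}(x,y)\le\operatorname{artanh}(|x-y|/\delta(x))$ when $|x-y|<\delta(x)$. For all $x,y\in\mathcal D$,
$$\delta(y)\ge e^{-2c_{\mathcal D}(x,y)}\delta(x).$$
For the last inequality, apply the Schwarz–Pick lemma to the maps $\sup_{\mathcal D}\operatorname{Re}\ell-\ell$ into the right half-plane, where $\ell\in X^*$ and $\|\ell\|=1$. The infimum of their real parts is $\delta$.

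### Proof of Theorem 3, (1) ⇒ (2)

By (H1), $F$ is jointly continuous and is a smooth semiflow. So $\operatorname{dom}A$ is dense by Theorem 2.

For $r,h>0$ and $x\in\mathcal D$, consider the equation
$$u-r\,\frac{F_hu-u}{h}=x,\qquad\text{that is,}\qquad u=\frac h{h+r}x+\frac r{h+r}F_hu.$$
By (H4), it has a unique solution $J_{r,h}x$, which is holomorphic in $x$.

Let $R_r=\mathcal D\cap(I-rA)(\operatorname{dom}A)$. If $x=u-rAu\in R_r$, then $x_h=u-r(F_hu-u)/h$ tends to $x$, and $J_{r,h}x_h=u$ for small $h$. By (H1), $J_{r,h}x\to u$ as $h\to0$. In particular, $x$ determines $u$.

Suppose that $R_r$ has an interior point. By (H2) and (H3), the maps $J_{r,1/n}$ converge on $\mathcal D$ to a holomorphic self-map $J_r$. By (3), for all $t\ge0$ and $x\in R_r$,
$$F_t(J_rx)-J_rx=\int_0^tDF_s(J_rx)\,\frac{J_rx-x}{r}\,ds.$$
Both sides are holomorphic in $x$, so the identity holds on all of $\mathcal D$. By Lemma 7(c), $J_rx$ solves $u-rAu=x$ for every $x\in\mathcal D$.

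By Proposition 9, this argument applies to all small $r$. For $r'>r$ and $x\in\mathcal D$, put $\theta=r/r'$ and use (H4) to solve $y=\theta x+(1-\theta)J_ry$. Then $u=J_ry$ satisfies $u-r'Au=x$. So $R_{r'}=\mathcal D$, and the argument applies to $r'$ as well.

### Proof of Theorem 3, (2) ⇒ (1), and the exponential formula

We follow the scheme of Crandall and Liggett [6], with an estimate of Kobayashi's type [15]. The resolvents need not be contractions in norm, so we use a metric that is convex up to a quadratic error.

Fix $u\in\operatorname{dom}A$ and $T>0$, and put $v=Au$. Below, $r$ and $s$ are small, and constants do not depend on $r,s,n,m$.

Since $J_r(u-rv)=u$, we have $J_r^{n-1}u=J_r^n(u-rv)$. Applying (H1) to $J_r^n$ near $u$ gives
$$J_r^nu-J_r^{n-1}u=r\,D(J_r^n)(u)v+O(r^2)=O(r). \tag{7}$$
Likewise, $c_{\mathcal D}(J_r^nu,J_r^{n-1}u)\le c_{\mathcal D}(u,u-rv)=O(r)$. By (H5), all the points $J_r^nu$ with $nr\le T$ lie in one set $\mathcal D_\varepsilon$.

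Define
$$d(x,y)=\sup\{|g(x)-g(y)|:\ g:\mathcal D\to\mathbb C\text{ holomorphic},\ |g|\le1\}.$$
Holomorphic self-maps do not increase $d$. Since $\mathcal D$ is bounded, $d$ dominates a positive multiple of the norm distance. For $x,x'\in\mathcal D_\varepsilon$ and $0\le\theta\le1$, fact (H1) and Taylor's formula give $d(x,x')\le C|x-x'|$ and
$$d(\theta x+(1-\theta)x',y)\le\theta d(x,y)+(1-\theta)d(x',y)+C\theta|x-x'|^2. \tag{8}$$

Let $s\le r$ and $\theta=s/r$. Uniqueness of solutions gives the resolvent identity
$$J_rx=J_s(\theta x+(1-\theta)J_rx).$$
For $nr,ms\le T$, put $a_{n,m}=d(J_r^nu,J_s^mu)$. The resolvent identity, (7) and (8) give, with a larger $C$,
$$a_{n,m}\le\theta a_{n-1,m-1}+(1-\theta)a_{n,m-1}+Crs\qquad(n,m\ge1),$$
together with $a_{n,0}\le Cnr$ and $a_{0,m}\le Cms$. Moreover,
$$\theta\big((n-1)r-(m-1)s\big)^2+(1-\theta)\big(nr-(m-1)s\big)^2=(nr-ms)^2+(1-\theta)rs.$$
Induction on $m$ and concavity of the square root now give
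$$a_{n,m}\le C\sqrt{(nr-ms)^2+mrs}+Cmrs.$$

Hence $J_r^nu$ converges as $r\to0$ and $nr\to t<T$. The limit $F_tu$ lies in $\mathcal D_\varepsilon$ and is Lipschitz in $t$, by (7).

Since $T$ is arbitrary and $\operatorname{dom}A$ is dense, (H1) extends the convergence, and continuity in $t$, to all $x\in\mathcal D$ and $t\ge0$. By (H2) and (H3), each $F_t$ is a holomorphic self-map of $\mathcal D$. The identity $J_r^{n+m}=J_r^nJ_r^m$ and (H1) give the semigroup law.

Summing (7) gives
$$J_r^nu-u=\int_0^{nr}D\big(J_r^{\lceil\sigma/r\rceil}\big)(u)v\,d\sigma+O(r).$$
By (H2) and dominated convergence, this tends to (3). So the generator $A'$ of $F$ extends $A$.

Conversely, let $u'\in\operatorname{dom}A'$. For small $r$, the point $x=u'-rA'u'$ lies in $\mathcal D$. Both $u'$ and $J_rx$ solve $y-rA'y=x$. The implication already proved gives $u'=J_rx\in\operatorname{dom}A$. Thus $A'=A$.

By Lemma 7(d), $F$ is the only semigroup with generator $A$. This proves the exponential formula. ∎

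## 6. Lie group actions

The construction below resembles Karcher's centre of mass [13], but it needs no invariant metric.

**Proof of Theorem 4.** Write $F_gy=gy$, and take a chart centred at an arbitrary point. By Lemma 6, there are $R>0$, $C\ge1$ and a neighbourhood $W_0$ of $e$ such that $\|DF_g\|,\|D^2F_g\|\le C$ on $\mathbb B_R$ for $g\in W_0$.

Take any $\rho>0$ with $2C\rho<R$ and $2C^3\rho\le1/2$. Choose a compact symmetric neighbourhood $W$ of $e$ such that $W^2\subset W_0$ and $|F_g0|\le\rho/(4C)$ for $g\in W^2$.

For $g\in W^2$ and $|y|\le\rho$, we have $|g^{-1}y|\le2C\rho$. Push the vector field $y\mapsto-y$ forward by $F_g$:
$$Z_g(y)=-DF_g(g^{-1}y)\,[g^{-1}y].$$
This is jointly continuous, by the argument of Lemma 7(a). Its derivative is
$$DZ_g(y)w=-w-D^2F_g(g^{-1}y)\big[DF_{g^{-1}}(y)w,\ g^{-1}y\big].$$
Hence $\|DZ_g(y)+I\|\le1/2$ and $|Z_g(0)|\le\rho/4$.

Let $\varphi\ge0$ be smooth and supported in $W$, with integral $1$ for left Haar measure. For $h$ in the interior of $W$, put
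$$Y(h,y)=\int_{W^2}\varphi(h^{-1}g)Z_g(y)\,dg.$$
By Lemmas 5 and 6, $Y$ is jointly $C^k$. The map $y\mapsto y+Y(h,y)$ is $\frac12$-Lipschitz and moves $0$ by at most $\rho/4$. So $Y(h,\cdot)$ has exactly one zero $z(h)$ in $\overline{\mathbb B}_\rho$, and $|z(h)|\le\rho/2$. By the implicit function theorem, $z$ is $C^k$.

Let $u=z(e)$. For $h$ near $e$ we have $|hu|<\rho$, and the chain rule gives $Z_{hg}(hu)=DF_h(u)Z_g(u)$ for $g\in W$. By left invariance,
$$Y(h,hu)=DF_h(u)\,Y(e,u)=0.$$
So $hu=z(h)$, and the orbit map of $u$ is $C^k$ near $e$. It is $C^k$ everywhere because $(gh)u=F_g(hu)$. Since $\rho$ is arbitrarily small, such points $u$ are dense. ∎

A *half-Lie group* is a topological group that is also a Banach manifold with smooth left translations. The following corollary extends the result of Marquis and Neeb quoted in Section 1 to all half-Lie groups and to all finite-dimensional source groups.

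**Corollary 10.** Every continuous homomorphism $\pi$ from a finite-dimensional Lie group into a half-Lie group is conjugate to a smooth one, by an element arbitrarily close to the identity.

*Proof.* Apply Theorem 4 to the action $(g,x)\mapsto\pi(g)x$. It gives $u$ near the identity such that $g\mapsto\pi(g)u$ is smooth. Left translation by $u^{-1}$ is smooth, so $g\mapsto u^{-1}\pi(g)u$ is smooth. ∎

## References

1. J.-B. Baillon, Générateurs et semi-groupes dans les espaces de Banach uniformément lisses, *J. Funct. Anal.* 29 (1978).
2. E. Berkson, H. Porta, Semigroups of analytic functions and composition operators, *Michigan Math. J.* 25 (1978).
3. S. Bochner, D. Montgomery, Groups of differentiable and real or complex analytic transformations, *Ann. of Math.* 46 (1945); D. Montgomery, Topological groups of differentiable transformations, same volume.
4. P. R. Chernoff, J. E. Marsden, *Properties of Infinite Dimensional Hamiltonian Systems*, Lecture Notes in Math. 425 (1974).
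5. P. R. Chernoff, J. E. Marsden, On continuity and smoothness of group actions, *Bull. Amer. Math. Soc.* 76 (1970). See also [4].
6. M. G. Crandall, T. M. Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces, *Amer. J. Math.* 93 (1971).
7. C. Cuchiero, J. Teichmann, Path properties and regularity of affine processes on general state spaces, arXiv preprint (2011); *Séminaire de Probabilités XLV* (2013).
8. C. J. Earle, R. S. Hamilton, A fixed point theorem for holomorphic mappings, *Proc. Sympos. Pure Math.* 16 (1970).
9. D. Filipović, J. Teichmann, Regularity of finite-dimensional realizations for evolution equations, arXiv:math/0112244.
10. L. Gårding, Note on continuous representations of Lie groups, *Proc. Nat. Acad. Sci. USA* 33 (1947).
11. D. Hart, On the smoothness of generators, *Topology* 22 (1983).
12. E. Hille, R. S. Phillips, *Functional Analysis and Semi-Groups*, Amer. Math. Soc. (1957), Chapter III.
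13. H. Karcher, Riemannian center of mass and mollifier smoothing, *Comm. Pure Appl. Math.* 30 (1977).
14. D. Kazhdan, On ε-representations, *Israel J. Math.* 43 (1982).
15. Y. Kobayashi, Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups, *J. Math. Soc. Japan* 27 (1975).
16. Y. Kōmura, Differentiability of nonlinear semigroups, *J. Math. Soc. Japan* 21 (1969).
17. T. Marquis, K.-H. Neeb, Half-Lie groups, arXiv:1607.07728.
18. S. Reich, A nonlinear Hille–Yosida theorem in Banach spaces, *J. Math. Anal. Appl.* 84 (1981).
19. S. Reich, D. Shoikhet, Generation theory for semigroups of holomorphic mappings in Banach spaces, *Abstr. Appl. Anal.* 1 (1996).
20. S. Reich, D. Shoikhet, Metric domains, holomorphic mappings and nonlinear semigroups, *Abstr. Appl. Anal.* 3 (1998).
21. L. L. Stachó, On the structure of $C_0$-semigroups of holomorphic Carathéodory isometries in Hilbert space, *J. Math. Anal. Appl.* 445 (2017).
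22. L. L. Stachó, On strongly continuous semigroups of holomorphic Carathéodory isometries, conference abstract, indico.sns.it/event/32.
23. P. Topalov, A holomorphic Lie–Trotter product formula for nonlinear local semigroups, arXiv:2611.03883.
24. E. Vesentini, Semigroups of holomorphic isometries, *Adv. Math.* 65 (1987).
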